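\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amsthm, amssymb, mathtools}
\usepackage{array}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sier}{\mathbb{S}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
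\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\newtopic}{\vspace{15pt}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator*{\colim}{colim}

\title{Every Grothendieck Topos Is a Subquotient of a Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lawvere's first open problem asks how many quotients a Grothendieck topos can have. We show that quotients can be arbitrarily complicated. Every Grothendieck topos is a subtopos of a quotient of the topos of sheaves on a cube $[0,1]^{\kappa}$, where $\kappa$ depends only on the subterminal objects. If these have a countable base, then $\R^3$ can replace the cube. In the other direction, a topos satisfying G\"odel--Dummett logic has only a set of quotients, and this fails for every intermediate logic not containing that one. We also prove that Vop\v{e}nka's principle holds if and only if all full subcategories of toposes closed under finite limits and small colimits are quotients.
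\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{SecIntro}

A \emph{quotient} of a topos $\E$ is a connected geometric morphism out of $\E$. The first of Lawvere's open problems \cite{Lawvere} asks about them:
\begin{quote}
``Is there a Grothendieck topos for which the number of these quotients is not small? At the other extreme, could they be parameterized internally, as subtoposes are?''
\end{quote}
His second problem turns to \emph{subquotients}, which he relates to idempotent left exact endofunctors. In this paper a subquotient is a subtopos of a quotient.

Both extremes of the first problem occur. Hora \cite{Hora} parameterizes the hyperconnected quotients by the internal filters of a local state classifier, and deduces that a Boolean Grothendieck topos has only a set of quotients. Hora and Kamio \cite{HoraKamio} classify the quotients of the topos of discrete dynamical systems, which again form a set. On the other hand, Kamio and Hora \cite{KamioHora} construct toposes with a proper class of quotients, including the topos of actions of a free monoid on infinitely many generators.

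Two questions remain. The first is what can be obtained from a fixed topos. The construction of \cite{KamioHora} gives many connected morphisms with one and the same codomain, so it does not show that quotients can be complicated as toposes. The second is what separates the two extremes.

\newtopic
Our main theorem answers the first question for subquotients. A subquotient of $\E$ cannot have more subterminal objects than $\E$ has. We prove that this is the only invariant that has to stay bounded. Let $\U$ denote the topos of sets equipped with two endomaps.

\begin{theoremA}[Theorem \ref{ThmMain}]
Let $\F$ be a Grothendieck topos whose frame of subterminal objects has a base of cardinality at most $\kappa$, where $\kappa$ is infinite.
\begin{enumerate}
\item $\F$ is a subquotient of $\Sh([0,1]^{\kappa})$.
\item If $\kappa=\aleph_0$, then $\F$ is a subquotient of $\Sh(\R^3)$.
\item If $\F$ is two-valued, then $\F$ is a subquotient of $\Sh(\R^2)$ and of $\U$.
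\end{enumerate}
\end{theoremA}

No assumption is made on the size of $\F$ or on its points. For instance, (3) applies to the topos of $G$-sets for a group $G$ of any cardinality. It follows that the subquotients of $\U$ are exactly the toposes with at most two subterminal objects, and that every Grothendieck topos is a subtopos of a slice of a quotient of $\Sh(\R^2)$. We call a topos \emph{universal} if $\U$ is one of its subquotients.

Our second theorem concerns the second question. The dividing line is a law of the internal logic, the \emph{G\"odel--Dummett law} $(p\imp q)\vee(q\imp p)$.

\begin{theoremB}[Theorems \ref{ThmSmall}, \ref{ThmDichotomy} and \ref{ThmLogic}]
\leavevmode
\begin{enumerate}
\item If a Grothendieck topos satisfies the G\"odel--Dummett law, then it and all its slices have only a set of quotients.
\item If a presheaf topos does not satisfy the law, then one of its slices is universal.
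\item Every intermediate logic that does not contain the law holds in some universal topos.
\end{enumerate}
\end{theoremB}

Part (1) includes the smallness statements of \cite{Hora} for Boolean Grothendieck toposes and of \cite{HoraKamio} for dynamical systems. By (3), it is the best statement of its kind in terms of propositional logic. Figure \ref{FigTwoSides} compares the two sides.

\begin{figure}[ht]
\centering
\begin{tabular}{m{2.7cm}|m{4.2cm}|m{4.2cm}}
 & G\"odel--Dummett toposes & universal toposes\\ \hline
quotients & a set & a proper class\\ \hline
subobject classifier of a quotient & a subobject of $\Omega$ & arbitrarily large\\ \hline
examples & Boolean toposes, dynamical systems, presheaves on trees & $\U$, sheaves on the plane, sheaves on a five-point space
\end{tabular}
\caption{The two sides of Lawvere's problem}
\label{FigTwoSides}
\end{figure}

A quotient, viewed as a full subcategory, is closed under finite limits and small colimits. The converse is proved for dynamical systems in \cite{HoraKamio}. In general it is a large cardinal principle.

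\begin{theoremC}[Theorem \ref{ThmVopenka}]
Vop\v{e}nka's principle holds if and only if every replete full subcategory of a Grothendieck topos that is closed under finite limits and small colimits is a quotient. It is enough to test this in one universal topos.
\end{theoremC}

\newtopic
Theorem A has three close predecessors, and it differs from each in a different respect.

First, Joyal and Moerdijk \cite{JoyalMoerdijk} show that every Grothendieck topos is a quotient of a localic topos. Their locale is built from a site and grows with it. We allow a subtopos to be taken afterwards, and in return a single space serves for all toposes with a bounded number of subterminal objects.

Second, Hedrl\'in and Pultr \cite{HedrlinPultr} show that every category of algebras embeds fully into $\U$. A quotient requires a full embedding that also preserves finite limits and all colimits, which their theorem does not provide.

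Third, Kamio and Hora \cite{KamioHora} construct such embeddings for the classifying topos of inhabited objects. We take three ideas from their work: finite supports, an infinitary pairing function that bounds the size of supports, and the rigid relations of Vop\v{e}nka, Pultr and Hedrl\'in \cite{VPH}. The new step is to regard the objects of an arbitrary site as sorts of variables. A single substitution of terms for variables then encodes all the morphisms of the site, however many there are.

\subsection*{Overview}
Section \ref{SecPrelim} fixes terminology. Section \ref{SecRenaming} proves the combinatorial core, which says that countably many renamings of variables control all the others. Section \ref{SecTwo} uses it to realize toposes as subquotients of diagram categories in $\U$, and section \ref{SecCubes} deduces the main theorem. Section \ref{SecSmall} treats the G\"odel--Dummett law. Section \ref{SecApplications} gives the dichotomies and Theorem C, and section \ref{SecConclusion} lists open questions. The two appendices prove versions of known lemmas in the form we need.

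\section{Terminology and preliminaries}\label{SecPrelim}

From now on, \emph{topos} means Grothendieck topos. We work in ZFC, except in subsection \ref{SubsecVopenka}. For general topos theory we refer to \cite{MM} and \cite{Elephant}.

A \emph{base} of a topos is a set of subterminal objects of which every subterminal object is a union. A topos is \emph{two-valued} if it has exactly two subterminal objects. In that case $\{1\}$ is a base. An object is \emph{connected} if it is nonzero and is not a coproduct of two nonzero objects, and a topos is connected if its terminal object is.

\begin{definition}[Quotient and subquotient]
A \emph{quotient} of a topos $\E$ is a replete full subcategory $\Q$ that is closed under finite limits and whose inclusion has a right adjoint. A \emph{subquotient} of $\E$ is a topos equivalent to a subtopos of a quotient of $\E$.
\end{definition}

A quotient is closed under small colimits. It is the category of coalgebras for a left exact comonad, hence an elementary topos, and Proposition \ref{PropSize} shows that it is a Grothendieck topos. If a functor $\F\to\E$ between toposes is fully faithful and preserves finite limits and small colimits, then its essential image is a quotient. We then also say that $\F$ is a quotient of $\E$.

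We use three standard sources of subtoposes. A subspace gives a subtopos of a sheaf topos. A full subcategory gives a subtopos of a presheaf topos. If $i\colon\F\to\E$ is a subtopos and $A\in\F$, then $\F/A$ is a subtopos of $\E/i_*A$.

\begin{lemma}[Calculus of subquotients]\label{LemCalculus}
\leavevmode
\begin{enumerate}
\item A quotient of a subtopos of $\E$ is a subquotient of $\E$. Hence a subquotient of a subquotient is a subquotient.
\item If $\F$ is a subquotient of $\E$ and $\C$ is a small category, then $[\C^{\op},\F]$ is a subquotient of $[\C^{\op},\E]$.
\item A subquotient of $\E$ has at most as many subterminal objects as $\E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $i\colon\F\to\E$ be a subtopos and let $\Q$ be a quotient of $\F$ with coreflector $G$. The subcategory $\Q^+=\{A\in\E\mid i^*A\in\Q\}$ is closed under finite limits. Put
\[
G^+A=A\times_{i_*i^*A}i_*Gi^*A .
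\]
Then $i^*G^+A\cong Gi^*A$, so $G^+A\in\Q^+$. For $B\in\Q^+$ we have
\[
\Hom(B,G^+A)\cong\Hom(B,A)\times_{\Hom(i^*B,i^*A)}\Hom(i^*B,Gi^*A)\cong\Hom(B,A).
\]
Thus $\Q^+$ is a quotient of $\E$. The adjunction $i^*\dashv i_*$ restricts to exhibit $\Q$ as a subtopos of $\Q^+$.

(2) Apply the two adjunctions pointwise.

(3) A subterminal object of a quotient is subterminal in $\E$, and every subterminal object of a subtopos is the sheafification of a subterminal object.
\end{proof}

\section{Renaming sets}\label{SecRenaming}

\subsection{Definition and intuition}
Fix a nonempty set $\Sigma$ of \emph{sorts} and pairwise disjoint infinite sets $V_\sigma$ for $\sigma\in\Sigma$. The elements of $V=\bigcup_\sigma V_\sigma$ are called \emph{variables}. A \emph{renaming} is a map $V\to V$ that sends each $V_\sigma$ into itself.

\begin{definition}[Renaming set]
Let the monoid of renamings act on a set $N$ from the left. A finite set $s\subseteq V$ \emph{supports} $p\in N$ if $\varphi p=\psi p$ for all renamings $\varphi,\psi$ that agree on $s$. We call $N$ a \emph{renaming set} if every element is supported by some finite set.
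\end{definition}

This is a many-sorted form of the notion in \cite{GabbayHofmann}. One may think of $p$ as an expression, such as a polynomial, in finitely many variables. The basic examples are the products $V_{\sigma_1}\times\dots\times V_{\sigma_n}$. Finite limits and small colimits of renaming sets are computed on underlying sets.

If $s$ and $s'$ support $p$, then so does $s\cap s'$. Indeed, if $\varphi$ and $\psi$ agree on $s\cap s'$, then some renaming agrees with $\varphi$ on $s$ and with $\psi$ on $s'$. Hence $p$ has a least support $\supp p$. The definition also gives
\begin{equation}\label{EqSupport}
\supp(\varphi p)\subseteq\varphi(\supp p).
\end{equation}

\subsection{Rigid families}

\begin{definition}[Rigid family]
A \emph{rigid family} consists of infinite sets $V_\sigma$ with $|V_\sigma|^{\aleph_0}=|V_\sigma|$ and nonempty binary relations $R_\sigma,S_\sigma$ on $V_\sigma$, subject to the following condition. If a map $V_\sigma\to V_\tau$ preserves both $R$ and $S$, then $\sigma=\tau$ and the map is the identity.
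\end{definition}

The theorem of Vop\v{e}nka, Pultr and Hedrl\'in \cite{VPH} states that every set carries a \emph{rigid} binary relation, that is, one preserved by no endomap other than the identity.

\begin{lemma}[Existence]\label{LemRigidExists}
For every infinite cardinal $\lambda=\lambda^{\aleph_0}\geq|\Sigma|$ there is a rigid family indexed by $\Sigma$ with $|V_\sigma|=\lambda$ for all $\sigma$.
\end{lemma}
\begin{proof}
Let each $(V_\sigma,R_\sigma)$ be a copy of one rigid relation on $\lambda$. Choose distinct elements $\xi_\sigma\in\lambda$ and put $S_\sigma=\{(\xi_\sigma,\xi_\sigma)\}$.
\end{proof}

For the rest of this section we fix a rigid family. We add a third relation
\[
E_\sigma=\{(x,y,z,w)\in V_\sigma^4\mid x=y\text{ or }z=w\},
\]
whose use below is a standard device of clone theory. Products carry the coordinatewise relations.

\begin{lemma}[Only projections]\label{LemProjections}
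Let $n\geq1$. If $g\colon V_{\sigma_1}\times\dots\times V_{\sigma_n}\to V_\tau$ preserves $R$, $S$ and $E$, then there is $k$ such that $\sigma_k=\tau$ and $g$ is the $k$-th projection.
\end{lemma}
\begin{proof}
Suppose that $g$ depends on two different coordinates $k$ and $l$. Choose $x,y$ differing only at $k$ with $g(x)\neq g(y)$, and $z,w$ differing only at $l$ with $g(z)\neq g(w)$. Then $(x,y,z,w)$ lies in $E$ but its image does not, a contradiction. So $g(x)=g'(x_k)$ for some $k$ and some $g'$. The relations $R$ and $S$ are nonempty on the other factors, so $g'$ preserves them, and rigidity applies.
\end{proof}

\subsection{Countably many renamings suffice}\label{SubsecLambda}
For each sort $\sigma$ we make the following choices, which are possible because $|V_\sigma|^{\aleph_0}=|V_\sigma|$.
\begin{itemize}
\item A bijection $V_\sigma\times V_\sigma\to V_\sigma$, written $(u,v)\mapsto\pair{u,v}$, with inverse $(\pi_0,\pi_1)$.
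\item A surjection $(q_j)_{j<\omega}\colon V_\sigma\to V_\sigma^{\omega}$.
\item For each relation $H\in\{R,S,E\}$, of arity $r$, a surjection
\[
(\rho^H_1,\dots,\rho^H_r)\colon V_\sigma\to\{(\pair{u,v_1},\dots,\pair{u,v_r})\mid u\in V_\sigma,\ (v_1,\dots,v_r)\in H_\sigma\}.
\]
\end{itemize}
Letting $\sigma$ vary, we obtain a countable list $\Lambda$ of renamings $\pi_0,\pi_1,q_j,\rho^H_j$. The choices are made sort by sort, so the next proposition also applies to every nonempty subfamily, with the restriction of $\Lambda$.

\begin{proposition}[Automatic equivariance]\label{PropAutomatic}
A map $f\colon N\to N'$ between renaming sets that commutes with the members of $\Lambda$ commutes with all renamings.
\end{proposition}
\begin{proof}
Let $p\in N$ be supported by distinct variables $v_1,\dots,v_n$, where $n\geq1$, of sorts $\sigma_1,\dots,\sigma_n$. Put $X=V_{\sigma_1}\times\dots\times V_{\sigma_n}$. There is an equivariant map $X\to N$ sending $y$ to $\theta p$, where $\theta$ is any renaming with $\theta v_i=y_i$ for all $i$. Its image contains $p$. So we may assume $N=X$. We use the pairing on $X$ coordinatewise.

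First, the numbers $|\supp f(x)|$ are bounded. Every sequence $x_0,x_1,\dots$ in $X$ has the form $x_j=q_jz$ for some $z\in X$. Then $f(x_j)=q_jf(z)$, so $|\supp f(x_j)|\leq|\supp f(z)|$ for all $j$ by \eqref{EqSupport}. Choose $a\in X$ for which $s=\supp f(a)$ has the largest possible size $m$.

Second, let $y\in X$. We have $f(a)=\pi_0f(\pair{a,y})$, and $\supp f(\pair{a,y})$ has at most $m$ elements. By \eqref{EqSupport}, $\pi_0$ maps this support bijectively onto $s$. Thus
\begin{equation}\label{EqGraph}
\supp f(\pair{a,y})=\{\pair{u,g_u(y)}\mid u\in s\}
\end{equation}
for unique maps $g_u\colon X\to V$, where $g_u$ takes values in the sort of $u$.

Third, each $g_u$ preserves each $H\in\{R,S,E\}$. Let $(y_1,\dots,y_r)$ lie in $H$, and choose $w\in X$ with $\rho^H_jw=\pair{a,y_j}$ for all $j$. Each $\supp f(\pair{a,y_j})$ has $m$ elements, so, as before, $\rho_j^H$ maps $\supp f(w)$ bijectively onto it. Take $t\in\supp f(w)$ with $\rho^H_1t=\pair{u,g_u(y_1)}$. By the choice of the maps $\rho^H_j$, there is $(v_1,\dots,v_r)\in H$ with $\rho^H_jt=\pair{u,v_j}$ for all $j$. Now \eqref{EqGraph} forces $v_j=g_u(y_j)$, as required. By Lemma \ref{LemProjections}, $g_u(y)=y_{k(u)}$ for an index $k(u)$ independent of $y$.

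Finally, for $y\in X$ let $\theta_y$ be a renaming with $\theta_y(u)=y_{k(u)}$ for all $u\in s$. The renamings $\pi_1$ and $\theta_y\pi_0$ agree on the set \eqref{EqGraph}. Therefore
\[
f(y)=\pi_1f(\pair{a,y})=\theta_y\pi_0f(\pair{a,y})=\theta_yf(a).
\]
For any renaming $\varphi$, the renamings $\theta_{\varphi y}$ and $\varphi\theta_y$ agree on $s$. Hence $f(\varphi y)=\varphi f(y)$.
\end{proof}

\section{Universality of sets with two endomaps}\label{SecTwo}

\subsection{Terms and substitutions}\label{SubsecTerms}
Let $L$ be a small meet-semilattice with a top element. On a first reading one may take $L=\{1\}$, which is enough for two-valued toposes.

\begin{definition}[Graded category]
An \emph{$L$-graded category} is a small category $\D$ with binary products, together with a functor $\ext\colon\D\to L$ that preserves binary products and is surjective on objects. We call $\ext d$ the \emph{extent} of $d$. A sieve on $d$ belongs to $J_\D$ if it contains a projection $d\times e\to d$ with $\ext d\leq\ext e$.
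\end{definition}

These projections exist for every $d$ and are stable under pullback and composition, so $J_\D$ is a Grothendieck topology. For a sheaf $P$ and $\ext d\leq\ext e$, the diagram
\begin{equation}\label{EqSheaf}
P(d)\to P(d\times e)\rightrightarrows P(d\times e\times e)
\end{equation}
is an equalizer.

We take the objects of $\D$ as sorts. Choose an infinite cardinal $\lambda=\lambda^{\aleph_0}$ at least as large as the set of morphisms of $\D$, and a rigid family with $|V_d|=\lambda$ (Lemma \ref{LemRigidExists}). For $l\in L$, let $V^l$ be the set of variables whose sort has extent $\geq l$. For a nonempty finite set $s$ of variables, let $d_s$ be the product of their sorts, with one factor for each variable. For a presheaf $P$ on $\D$, put
\[
P[l]=\colim_{s\subseteq V^l}P(d_s),
\]
a directed colimit along restriction by projections. For $k\leq l$, the inclusion $V^l\subseteq V^k$ gives a natural map $P[l]\to P[k]$.

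We write $T_l(d)=\D(-,d)[l]$ and call its elements \emph{terms} of sort $d$. Note that $T_l(d\times e)=T_l(d)\times T_l(e)$. A variable $v\in V^l$ of sort $d$ defines a term of sort $d$, represented by the identity of $d_{\{v\}}$. For $t\in P(d)$ and a term $x\in T_l(d)$ represented by $u\colon d_s\to d$, let $t(x)\in P[l]$ be the class of the restriction $tu$. Every element of $P[l]$ has the form $t(v_1,\dots,v_n)$ with distinct variables $v_i$. By adding a dummy variable, we may assume that the product of their sorts has extent exactly $l$.

A \emph{substitution} $\varphi$ assigns to each variable $v$ of sort $d$ a term $\varphi(v)\in T_{\ext d}(d)$. It acts on $P[l]$ by
\[
\varphi\cdot t(v_1,\dots,v_n)=t(\varphi(v_1),\dots,\varphi(v_n)).
\]
This action is natural in $P$ and in $l$, and $\varphi\cdot t(x)=t(\varphi\cdot x)$ for every term $x$. With the composition $(\varphi\psi)(v)=\varphi\cdot\psi(v)$, the substitutions form a monoid acting on each $P[l]$. Every renaming defines a substitution, and in this way $P[l]$ is a renaming set for the variables $V^l$.

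\begin{lemma}[Stalks and supports]\label{LemStalks}
Let $l\in L$.
\begin{enumerate}
\item The functor $P\mapsto P[l]$ on $\Sh(\D,J_\D)$ preserves finite limits and small colimits.
\item Let $P$ be a sheaf, and let $v=(v_1,\dots,v_n)$ be distinct variables the product $d$ of whose sorts has extent $l$. Then $t\mapsto t(v)$ is a bijection from $P(d)$ to the set of elements of $P[l]$ supported by $\{v_1,\dots,v_n\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On presheaves the functor is a directed colimit of evaluations. So it is the inverse image of a point of $\PSh(\D)$, with flat functor $T_l$. The point lies in $\Sh(\D,J_\D)$ if $T_l$ sends covering projections to surjections \cite[VII.5]{MM}. Let $\ext d\leq\ext e$. If $T_l(d)$ is nonempty, then $l\leq\ext d\leq\ext e$, so $T_l(e)$ contains a variable. Hence $T_l(d)\times T_l(e)\to T_l(d)$ is surjective.

(2) If $\{v_1,\dots,v_n\}\subseteq s\subseteq V^l$, then $d_s$ has extent $l$. So all transition maps from $P(d_s)$ are injective by \eqref{EqSheaf}, and $P(d_s)\to P[l]$ is injective. Clearly $t(v)$ is supported by $\{v_1,\dots,v_n\}$. Conversely, let $p$ be supported by this set. Write $p=t(v,w)$, where $w$ is a nonempty tuple of further distinct variables, of sort $e$. Choose a tuple $w'$ of fresh distinct variables of the same sorts, and a renaming that fixes $v$ and sends $w$ to $w'$. It fixes $p$, so $t(v,w)=t(v,w')$. By injectivity, the two restrictions of $t$ to $d\times e\times e$ agree. By \eqref{EqSheaf}, $t$ comes from $P(d)$.
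\end{proof}

\subsection{The embedding}

\begin{theorem}[Embedding theorem]\label{ThmEmbedding}
For every $L$-graded category $\D$, the topos $\Sh(\D,J_\D)$ is a quotient of $[L^{\op},\U]$.
\end{theorem}
\begin{proof}
The set $T_{\ext d}(d)$ is nonempty and has at most $\lambda$ elements. So there is a substitution $\varepsilon$ that maps $V_d$ onto $T_{\ext d}(d)$ for every $d$. By Lemma \ref{LemTwoGenerators}, there are two substitutions $\alpha,\beta$ that generate a submonoid containing $\varepsilon$ and the countable list $\Lambda$ of subsection \ref{SubsecLambda}. Define
\[
\Phi\colon\Sh(\D,J_\D)\to[L^{\op},\U],\qquad\Phi(P)(l)=(P[l],\alpha,\beta).
\]
By Lemma \ref{LemStalks}, $\Phi$ preserves finite limits and small colimits, and it is faithful. It remains to prove that it is full.

Let $f\colon\Phi(P)\to\Phi(P')$ be a morphism. Each component $f_l$ commutes with $\varepsilon$ and with $\Lambda$. By Proposition \ref{PropAutomatic} it commutes with all renamings of $V^l$. In particular, a set that supports $p$ also supports $f_l(p)$.

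Let $t\in P(d)$ and $l=\ext d$, and take $v\in V_d$. The element $f_l(t(v))$ is supported by $\{v\}$, so it equals $t'(v)$ for a unique $t'\in P'(d)$. Applying renamings, we get the same equation for all $v\in V_d$. Applying $\varepsilon$, we get
\begin{equation}\label{EqPrime}
f_l(t(x))=t'(x)\qquad\text{for all }x\in T_l(d).
\end{equation}

We claim that $t\mapsto t'$ is natural. A morphism $u\colon e\to d$ factors as $(\id,u)\colon e\to e\times d$ followed by the projection $p\colon e\times d\to d$. The objects $e$ and $e\times d$ have the same extent $k\leq l$. So it suffices to treat two cases.

Let $w\colon e\to e'$ be a morphism between objects of the same extent $k$, and let $r\in P(e')$ and $v\in V_e$. Using \eqref{EqPrime} twice, we have
\[
(rw)'(v)=f_k\bigl(r(w(v))\bigr)=r'(w(v))=(r'w)(v).
\]
Hence $(rw)'=r'w$ by Lemma \ref{LemStalks}(2).

For the projection $p$, take distinct variables $v_1\in V_e$ and $v_2\in V_d$. In $P'[k]$ we have
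\[
(tp)'(v_1,v_2)=f_k(t(v_2))=t'(v_2)=(t'p)(v_1,v_2).
\]
Here the middle equation is the image of \eqref{EqPrime} under $P'[l]\to P'[k]$, since $f$ is natural in $L$. Hence $(tp)'=t'p$, again by Lemma \ref{LemStalks}(2).

Thus $t\mapsto t'$ is a morphism $P\to P'$. Every element of $P[l]$ has the form $t(x)$ with $t\in P(d)$ and $\ext d=l$. So \eqref{EqPrime} shows that $\Phi$ sends this morphism to $f$.
\end{proof}

\begin{example}[Presheaf toposes]
Let $\D$ be a nonempty small category with binary products in which all hom-sets are nonempty, and let $L=\{1\}$. Every projection is split epic, so $J_\D$ is trivial and $\PSh(\D)$ is itself a quotient of $\U$. This applies to symmetric simplicial sets, to cartesian cubical sets, and to presheaves on any Lawvere theory with a constant. For the opposite of the category of nonempty finite sets, we get the classifier of inhabited objects used in \cite{KamioHora}.
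\end{example}

\begin{theorem}[Arbitrary toposes]\label{ThmBase}
Let $L$ be a base of a topos $\F$ that is closed under finite meets. Then $\F$ is a subquotient of $[L^{\op},\U]$.
\end{theorem}
\begin{proof}
For $A\in\F$, let $\ext A$ be the image of $A\to1$. Then $\ext(A\times B)=\ext A\wedge\ext B$. Choose a generating set of $\F$ containing $1$. For $A$ in this set and $l\in L$ with $l\leq\ext A$, the object $A\times l$ has extent $l$, and these objects cover $A$. Closing them under binary products, we get a small generating full subcategory $\D$ of $\F$, which is $L$-graded.

We have $\F\simeq\Sh(\D,K)$, where $K$ consists of the jointly epimorphic sieves \cite[Appendix, \S4]{MM}. If $\ext d\leq\ext e$, then $d\times e\to d$ is a pullback of the epimorphism $e\to\ext e$. Hence $J_\D\subseteq K$, and $\F$ is a subtopos of $\Sh(\D,J_\D)$. Now apply Theorem \ref{ThmEmbedding}.
\end{proof}

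\begin{corollary}[Subquotients of $\U$]\label{CorU}
A topos is a subquotient of $\U$ if and only if it has at most two subterminal objects.
\end{corollary}
\begin{proof}
Take $L=\{1\}$ in Theorem \ref{ThmBase}. The converse follows from Lemma \ref{LemCalculus}(3), since $\U$ is two-valued.
\end{proof}

\begin{definition}[Universal topos]
A topos is \emph{universal} if $\U$ is one of its subquotients.
\end{definition}

\begin{corollary}[Properties of universal toposes]\label{CorUniversal}
Let $\E$ be a universal topos.
\begin{enumerate}
\item Every two-valued topos is a subquotient of $\E$, and is a retract of $\E$ by left exact functors.
\item Every topos is a subtopos of a slice of a quotient of $\E$.
\item $\E$ has a proper class of pairwise inequivalent quotients.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The first statement follows from Corollary \ref{CorU} and Lemma \ref{LemCalculus}(1). If $i\colon\F\to\Q$ is a subtopos of a quotient with coreflector $G$, then $i_*\colon\F\to\Q\subseteq\E$ and $i^*G\colon\E\to\F$ are left exact, and $i^*Gi_*\cong\id$.

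(2) It suffices to treat $\PSh(\C)$ with $\C$ nonempty. Form $\C_+$ by adding a new zero morphism to every hom-set. Then $\PSh(\C_+)$ is two-valued. Let $A$ be the presheaf with $A(c)=\{0,1\}$, on which old morphisms act as the identity and new ones as the constant map $0$. The elements $(c,1)$ span a copy of $\C$ in the category of elements of $A$. So $\PSh(\C)$ is a subtopos of $\PSh(\C_+)/A$, and (1) applies.

(3) The toposes of $G$-sets are two-valued, and they are inequivalent for non-isomorphic groups $G$. Each quotient has only a set of subtoposes, so the claim follows from (1).
\end{proof}

\section{Subquotients of cubes}\label{SecCubes}

\subsection{Thetas}
To find $\U$ inside a geometric topos, we use a configuration modeled on the letter $\theta$.

\begin{definition}[Theta]
A \emph{theta} in a topos consists of subterminal objects $W_0,W_1,N_1,N_2,N_3$ satisfying the following conditions, where $W=W_0\cup W_1$.
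\begin{enumerate}
\item $N_1\cup N_2\cup N_3=1$, and $N_i\cap N_j=W$ for $i\neq j$.
\item $W_0$ and $W_1$ are nonzero, and each is the pseudocomplement of the other in every $N_i$.
\item Every $N_i$ is connected.
\end{enumerate}
\end{definition}

\begin{example}[Two spaces with a theta]\label{ExTheta}
Let $\Theta=\{w_0,w_1,z_1,z_2,z_3\}$ have the topology generated by $W_j=\{w_j\}$ and $N_i=\{w_0,w_1,z_i\}$. These open sets form a theta in $\Sh(\Theta)$.

Next, take a curve in the plane consisting of two points joined by three arcs with disjoint interiors. Removing the midpoints of the arcs leaves two components $W_0$ and $W_1$. Let $N_i$ consist of these and the $i$-th midpoint. This is a theta in the topos of sheaves on the curve.
\end{example}

\begin{proposition}[Thetas give universality]\label{PropTheta}
If a topos $\Y$ has a theta, then $\U$ is a quotient of $\Y$.
\end{proposition}
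\begin{proof}
Let $(X,a,b)\in\U$, and put $a_1=\id$, $a_2=a$, $a_3=b$. For each $x\in X$, take a copy $w_x$ of $W$ and a copy $s_{i,x}$ of each $N_i$. Let $\Psi X$ be the colimit obtained by gluing $s_{i,x}$ to $w_x$ over $W_0$ and to $w_{a_ix}$ over $W_1$. This defines a functor $\Psi\colon\U\to\Y$. We also write $w_x\colon W\to\Psi X$ and $s_{i,x}\colon N_i\to\Psi X$ for the canonical maps.

Consider the open subtopos $W$, and for each $i$ the closed complement of $W$ in $N_i$. Their four inverse image functors are jointly conservative. Each sends $\Psi X$ to the constant object on the set $X$, naturally in $X$. The summands are given by the $w_x$ in the first case and by the $s_{i,x}$ in the others. Hence $\Psi$ preserves finite limits and small colimits, and it is faithful since $W\neq0$.

Let $f\colon\Psi X\to\Psi X'$ be a morphism. Since $a_1=\id$, the restriction of $\Psi X'$ to $N_1$ is the coproduct of the sections $s_{1,y}$. As $N_1$ is connected, there is a function $\varphi\colon X\to X'$ with $fs_{1,x}=s_{1,\varphi x}$. Consequently $fw_x=w_{\varphi x}$.

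Fix $i$ and $x$. For $y\in X'$, let $U_y\subseteq N_i$ be the equalizer of $fs_{i,x}$ and $s_{i,y}$. Restricting to the closed complement of $W$ shows that $N_i=W\cup\bigcup_yU_y$. Over $W_0$ the two sections are $w_{\varphi x}$ and $w_y$. So $W_0\subseteq U_{\varphi x}$, while for $y\neq\varphi x$ the object $U_y$ is disjoint from $W_0$ and hence lies in $W_1$. Therefore
\[
N_i=W\cup U_{\varphi x}.
\]
Over $W_1$ the sections $fs_{i,x}$ and $s_{i,\varphi x}$ are $w_{\varphi a_ix}$ and $w_{a_i\varphi x}$. If $\varphi a_ix\neq a_i\varphi x$, then $U_{\varphi x}$ is disjoint from $W_1$ and lies in $W_0$. This gives $N_i=W_0\sqcup W_1$, contradicting connectedness. Thus $\varphi a_ix=a_i\varphi x$ and $W\subseteq U_{\varphi x}$, so $U_{\varphi x}=N_i$. We conclude that $\varphi$ is a morphism of $\U$ and that $f=\Psi\varphi$.
\end{proof}

In particular, $\Sh(\Theta)$ is universal, and so is $\Sh(M)$ for every nonempty manifold $M$ of dimension at least two.

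\subsection{Main theorem}
Let $\Sier=\{0,1\}$ be the Sierpi\'nski space, in which $\{1\}$ is open. Recall that a continuous map $q$ has fully faithful inverse image functor if and only if the unit $P\to q_*q^*P$ is always invertible.

\begin{lemma}[From real cubes to Sierpi\'nski cubes]\label{LemCube}
$\Sh(\Sier^\kappa)$ is a quotient of $\Sh([0,1]^\kappa)$.
\end{lemma}
\begin{proof}
Define $q\colon[0,1]^\kappa\to\Sier^\kappa$ by $q(x)_i=1$ if and only if $x_i>0$. For finite $s\subseteq\kappa$, let $e_s$ be the characteristic function of $s$, viewed in either space. The basic open set $O_s=\{y\mid y_i=1\text{ for }i\in s\}$ is the smallest neighborhood of $e_s$ in $\Sier^\kappa$. So for a sheaf $P$ the composite
\[
P(O_s)\to(q^*P)(q^{-1}O_s)\to(q^*P)_{e_s}
\]
is bijective. It suffices to show that the second map is injective.

Take two sections with the same germ at $e_s$, and a point $x\in q^{-1}O_s$. The path $x_t=(1-t)e_s+tx$ lies in $q^{-1}O_s$, and $q(x_t)$ is constant for $0<t\leq1$. Hence $q^*P$ pulls back to a constant sheaf on $(0,1]$. The two sections agree at $x_t$ for small $t$, so they agree at $x_1=x$.
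\end{proof}

The construction in the next proof goes back to Hurewicz \cite{Hurewicz}.

\begin{lemma}[From space to the Hilbert cube]\label{LemHurewicz}
$\Sh([0,1]^\omega)$ is a subquotient of $\Sh(\R^3)$.
\end{lemma}
\begin{proof}
Let $g\colon C\to[0,1]^\omega$ be a continuous surjection from the Cantor set $C\subseteq[0,1]$. Let $\ell,\ell'\colon[0,1]\to\R^3$ parameterize two opposite edges of a tetrahedron. Let $K$ be the union of the segments from $\ell(c)$ to $\ell'(c')$, over all $c,c'\in C$ with $g(c)=g(c')$. Distinct segments meet at most in a common endpoint. So there is a map $h\colon K\to[0,1]^\omega$ sending each segment to $g(c)$.

The space $K$ is a continuous image of the compact space $\{(c,c')\mid g(c)=g(c')\}\times[0,1]$, and therefore a topological quotient of it. Hence $K$ is compact and $h$ is continuous. The fiber $h^{-1}(y)$ is the join of two copies of $g^{-1}(y)$, so it is nonempty and connected. Since $h$ is a map of compact metric spaces, the stalk of $h_*h^*P$ at $y$ is the set of sections of $h^*P$ over this fiber \cite[II.3.3]{Godement}. That set is $P_y$. Thus $\Sh([0,1]^\omega)$ is a quotient of the subtopos $\Sh(K)$ of $\Sh(\R^3)$.
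\end{proof}

\begin{theorem}[Main theorem]\label{ThmMain}
Let $\kappa$ be an infinite cardinal and let $\F$ be a topos with a base of cardinality at most $\kappa$.
\begin{enumerate}
\item $\F$ is a subquotient of $\Sh(\Sier^\kappa)$ and of $\Sh([0,1]^\kappa)$.
\item If $\kappa=\aleph_0$, then $\F$ is a subquotient of $\Sh(\R^3)$.
\item If $\F$ is two-valued, then $\F$ is a subquotient of $\U$, of $\Sh(\Theta)$ and of $\Sh(\R^2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use Lemma \ref{LemCalculus} throughout. Part (3) follows from Corollary \ref{CorU}, Proposition \ref{PropTheta} and Example \ref{ExTheta}.

For (1), close the base under finite meets to get $L$ with $|L|\leq\kappa$. By Theorem \ref{ThmBase} and Proposition \ref{PropTheta}, $\F$ is a subquotient of $[L^{\op},\Sh(\Theta)]$. Since $\Sh(\Theta)$ is the presheaf topos on a five-element poset, $[L^{\op},\Sh(\Theta)]$ is the presheaf topos on a poset $P$ with $|P|\leq\kappa$. This is the topos of sheaves on $P$ with the topology of down-sets. That space is $T_0$ and has a base of cardinality at most $\kappa$, so it is a subspace of $\Sier^\kappa$. Hence $\F$ is a subquotient of $\Sh(\Sier^\kappa)$, and Lemma \ref{LemCube} completes (1).

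Part (2) follows from (1) and Lemma \ref{LemHurewicz}.
\end{proof}

Together with Lemma \ref{LemCalculus}(3), this gives an exact criterion.

\begin{corollary}[The only obstruction]
A class of toposes consists of subquotients of a single topos if and only if there is a cardinal bounding the number of subterminal objects of its members.
\end{corollary}

\section{Toposes with a set of quotients}\label{SecSmall}

We now turn to the other extreme of Lawvere's problem. This section does not depend on sections \ref{SecRenaming}--\ref{SecCubes}. For a quotient $\Q$, we write $\top\colon1\to\Omega_\Q$ for its own subobject classifier.

\subsection{Size of a quotient}
Fix a small site $(\C,J)$ and put $\E=\Sh(\C,J)$. The \emph{size} of a presheaf $A$ is the cardinality of $\coprod_cA(c)$. The following is a L\"owenheim--Skolem argument.

\begin{proposition}[The subobject classifier bounds a quotient]\label{PropSize}
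Let $\Q$ be a quotient of $\E$. Let $\mu$ be an infinite cardinal bounding the size of $\Omega_\Q$ and the number of morphisms of $\C$. Then $\Q$ is the closure under colimits of its objects of size at most $2^\mu$. In particular, $\Q$ is a Grothendieck topos.
\end{proposition}
\begin{proof}
Let $A\in\Q$. Classifying the diagonal in $\Q$ gives elements $[x=y]\in\Omega_\Q(c)$, natural in $c$, for $x,y\in A(c)$. The inclusion of $\Q$ preserves finite limits. So each $\Omega_\Q(c)$ is a meet-semilattice, $[x=y]=\top$ if and only if $x=y$, and
\[
[x=z]\wedge[y=z]\leq[x=y].
\]

Call a subpresheaf $B\subseteq A$ \emph{saturated} if it has the following property. For every $x\in A(c)$ and every family of at most $\mu$ pairs $(u_i\colon c_i\to c,\ b_i\in B(c_i))$, there is $x'\in B(c)$ with $[x'u_i=b_i]=[xu_i=b_i]$ for all $i$.

Every element of $A$ lies in a saturated subpresheaf of size at most $2^\mu$. To see this, start from the subpresheaf it generates and form a chain of length $\mu^+$, taking unions at limit stages. At a successor stage, consider each family of pairs from the previous stage and each assignment of values to the pairs. Whenever some $x$ realizes the assignment, add one such $x$ and its restrictions. There are at most $(2^\mu)^\mu=2^\mu$ cases. The union of the chain is saturated because $\mu^+$ is regular.

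We claim that a saturated $B$ belongs to $\Q$. Let $x\in A(c)$. For each $u\colon c'\to c$ and each element of $\Omega_\Q(c')$ of the form $[xu=b]$ with $b\in B(c')$, choose one such $b$. Saturation gives $x'\in B(c)$ for this family. For every chosen pair,
\[
[xu=b]=[xu=b]\wedge[x'u=b]\leq[xu=x'u].
\]
So for every $u$, the element $[xu=x'u]$ is the greatest of the values $[xu=b]$ with $b\in B(c')$. It follows that
\[
\chi(x)=\max_{b\in B(c)}[x=b]
\]
exists, and that $\chi(xu)=[xu=x'u]=\chi(x)u$. Thus $\chi\colon A\to\Omega_\Q$ is a morphism of sheaves. We have $\chi(x)=\top$ exactly when $x\in B(c)$. So $B$ is the pullback of $\top$ along $\chi$, and it belongs to $\Q$.

Hence $A$ is a union of subobjects in $\Q$ of size at most $2^\mu$. It is the colimit of these subobjects and their pairwise intersections. Finally, a cocomplete locally small elementary topos with a generating set is a Grothendieck topos.
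\end{proof}

\subsection{The G\"odel--Dummett law}
A topos \emph{satisfies} a propositional formula if the formula is valid in every Heyting algebra $\Sub(A)$. This property is inherited by slices. Thus a topos satisfies the G\"odel--Dummett law when
\[
(U\imp V)\cup(V\imp U)=A\qquad\text{for all }U,V\subseteq A .
\]
Such toposes are studied in \cite{JohnstoneDeMorgan} and \cite{Caramello}.

In the Boolean case, \cite{Hora} uses the fact that a quotient contains all complemented subobjects of its objects. We need a relative version of this fact.

\begin{lemma}[Splitting]\label{LemSplitting}
Let $\Q$ be a quotient of a topos and let $A\in\Q$. If $D,D'\subseteq A$ satisfy $D\cup D'=A$ and $D\cap D'\in\Q$, then $D\in\Q$.
\end{lemma}
\begin{proof}
Put $V=D\cap D'$. The pushout $A\sqcup_VA$ belongs to $\Q$, and its two injections $i_1,i_2$ have equalizer $V$. Since $A$ is the pushout of $D$ and $D'$ over $V$, there is a morphism $h\colon A\to A\sqcup_VA$ equal to $i_1$ on $D$ and to $i_2$ on $D'$. The equalizer of $h$ and $i_1$ is $D$. It belongs to $\Q$, because $\Q$ is full and closed under equalizers.
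\end{proof}

\begin{proposition}[Quotients inherit implication]\label{PropImplication}
Let $\E$ satisfy the G\"odel--Dummett law, and let $\Q$ be a quotient of $\E$.
\begin{enumerate}
\item If $U,V\subseteq A$ with $A,V\in\Q$, then $U\imp V$, computed in $\E$, belongs to $\Q$.
\item The morphism $m\colon\Omega_\Q\to\Omega$ that classifies $\top\colon1\to\Omega_\Q$ in $\E$ is monic.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Put $D=(U\imp V)$ and $D'=(D\imp V)$. Then $D\cap D'=V$ and $(D\imp D')=D'$. Since $U\subseteq D'$, we also have
\[
(D'\imp D)=\bigl((D'\cap U)\imp V\bigr)=D .
\]
The law, applied to $D$ and $D'$, gives $D\cup D'=A$. Now use Lemma \ref{LemSplitting}.

(2) Let $U_1,U_2\subseteq\Omega_\Q\times\Omega_\Q$ be classified in $\Q$ by the two projections. The kernel pair of $m$ is $K=(U_1\imp U_2)\cap(U_2\imp U_1)$, which belongs to $\Q$ by (1). The two projections $K\to\Omega_\Q$ classify the same subobject $U_1\cap K=U_2\cap K$ in $\Q$. So they are equal, and $m$ is monic.
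\end{proof}

\begin{theorem}[Smallness]\label{ThmSmall}
If a topos satisfies the G\"odel--Dummett law, then it and each of its slices has only a set of quotients.
\end{theorem}
\begin{proof}
The law passes to slices, so it suffices to treat the topos $\Sh(\C,J)$ itself. Let $\mu$ be an infinite cardinal bounding the size of $\Omega$ and the number of morphisms of $\C$. By Proposition \ref{PropImplication}, $\mu$ bounds the size of $\Omega_\Q$ for every quotient $\Q$. By Proposition \ref{PropSize}, a quotient is determined by its objects of size at most $2^\mu$. Up to isomorphism, there is only a set of sheaves of this size.
\end{proof}

\section{Examples and Applications}\label{SecApplications}

\subsection{A dichotomy}

\begin{lemma}[Producing a universal slice]\label{LemSlice}
Suppose that a subtopos $\Y$ of a slice of $\E$ is connected and has two disjoint nonzero subterminal objects. Then some slice of $\E$ is universal.
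\end{lemma}
\begin{proof}
Let $U$ be one of the two subterminal objects. Then $W_0=\neg\neg U$ and $W_1=\neg U$ are nonzero, and each is the pseudocomplement of the other. Let $B\in\Y$ be obtained by gluing three copies $N_1,N_2,N_3$ of $1$ along $W_0\cup W_1$. These data form a theta in $\Y/B$, which is a subtopos of a slice of $\E$. Apply Proposition \ref{PropTheta} and Lemma \ref{LemCalculus}(1).
\end{proof}

\begin{theorem}[Dichotomy]\label{ThmDichotomy}
Let $\E$ be a topos such that every closed subtopos of every slice of $\E$ is locally connected, for example a presheaf topos or the topos of sheaves on a Noetherian space. Then the following are equivalent.
\begin{enumerate}
\item $\E$ satisfies the G\"odel--Dummett law.
\item Every slice of $\E$ has only a set of quotients.
\item No slice of $\E$ is universal.
\end{enumerate}
\end{theorem}
\begin{proof}
The examples satisfy the hypothesis, because presheaf toposes and locally Noetherian spaces are locally connected, and both classes are closed under slices and closed subtoposes.

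Theorem \ref{ThmSmall} shows that (1) implies (2), and Corollary \ref{CorUniversal} shows that (2) implies (3). Suppose that the law fails for $U,V\subseteq A$. Let $\Y$ be the closed subtopos of $\E/A$ complementary to $U\cap V$. Its subterminal objects correspond to the subobjects of $A$ containing $U\cap V$. In $\Y$, the objects $U$ and $V$ are disjoint, with pseudocomplements $U\imp V$ and $V\imp U$. So $\neg U\cup\neg V\neq1$. Some connected component of $\Y$ is therefore contained in neither $\neg U$ nor $\neg V$, and it meets both $U$ and $V$. By Lemma \ref{LemSlice}, (3) fails.
\end{proof}

\begin{example}[Presheaf toposes]
The topos $\PSh(\C)$ satisfies the law if and only if, of any two morphisms of $\C$ with a common codomain, one factors through the other \cite{JohnstoneDeMorgan}. So there is only a set of quotients for presheaves on a rooted tree or a linear order, and for right actions of a monoid whose principal right ideals form a chain. In every case where the factorization condition fails, such as simplicial sets, some slice is universal.
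\end{example}

\begin{remark}[A hypothesis is needed]
Let $X=\omega+1$ be a convergent sequence with its limit. The sets of even and of odd numbers show that $\Sh(X)$ does not satisfy the law. Nevertheless, every slice has exactly one quotient.

Indeed, let $Y$ be \'etale over $X$, let $I\subseteq Y$ be the part over $\omega$, and let $\Q$ be a quotient of $\Sh(Y)$. The points of $I$ are clopen, so all subsets of $I$ belong to $\Q$. Let $S\subseteq Y$ be open. Since $Y\setminus I$ is discrete, Lemma \ref{LemSplitting} gives $S\cup I\in\Q$. A second application, to the subobjects $S$ and $I$ of $S\cup I$, gives $S\in\Q$. The open sets generate $\Sh(Y)$, so $\Q=\Sh(Y)$.
\end{remark}

\subsection{Intermediate logics}
The next theorem concerns arbitrary toposes. It identifies the propositional logics for which the Boolean smallness theorem of \cite{Hora} remains true.

\begin{theorem}[The logical boundary]\label{ThmLogic}
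Let $\mathsf{L}$ be an intermediate logic. If $\mathsf{L}$ contains the G\"odel--Dummett law, then every topos satisfying $\mathsf{L}$ has only a set of quotients. Otherwise, $\mathsf{L}$ is satisfied by a universal topos, namely the sheaves on a space with five or six points.
\end{theorem}
\begin{proof}
The first statement is Theorem \ref{ThmSmall}. Suppose that $\mathsf{L}$ does not contain the law. Let $H_5$ be the algebra of open subsets of $N_1\subseteq\Theta$, and let $H_6$ be $H_5$ with a new least element. By Lemma \ref{LemHeyting}, $\mathsf{L}$ is valid in one of them.

Every \'etale space over $\Theta$ is covered by open subspaces homeomorphic to open subspaces of $N_1$. So its algebra of open sets embeds into a product of homomorphic images of $H_5$. Hence $\Sh(\Theta)$ satisfies every formula valid in $H_5$.

Let $\Theta^+$ be $\Theta$ with a new point lying in every nonempty open set. The same argument shows that $\Sh(\Theta^+)$ satisfies every formula valid in $H_6$. Both toposes are universal, since $\Theta$ is a subspace of $\Theta^+$.
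\end{proof}

\subsection{Vop\v{e}nka's principle}\label{SubsecVopenka}
Here we work in G\"odel--Bernays set theory with global choice. A graph is a set with a binary relation. \emph{Vop\v{e}nka's principle} states that the category of graphs has no large discrete full subcategory. It implies that every full subcategory of a locally presentable category that is closed under colimits is coreflective \cite[Theorem 6.28]{AdamekRosicky}. We show that the very special case of toposes and left exact inclusions already implies the principle.

\begin{theorem}[Recognizing quotients]\label{ThmVopenka}
Let $\E$ be a universal topos. The following are equivalent.
\begin{enumerate}
\item Vop\v{e}nka's principle holds.
\item In every topos, every replete full subcategory closed under finite limits and small colimits is a quotient.
\item Statement (2) holds for the topos $\E$.
\end{enumerate}
\end{theorem}
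\begin{proof}
The cited theorem shows that (1) implies (2), and (2) trivially implies (3). Suppose that (1) fails. Take a proper class of graphs $G_\sigma$ with no homomorphisms between distinct members. Each has an edge, since a graph without edges maps to every nonempty graph.

For each $\sigma$, enlarge the vertex set of $G_\sigma$ to an infinite set $V_\sigma$ with $|V_\sigma|^{\aleph_0}=|V_\sigma|$, keeping these sets disjoint. Let $R_\sigma$ be a rigid relation on $V_\sigma$, and let $S_\sigma$ be the edge relation of $G_\sigma$. A map $V_\sigma\to V_\tau$ preserving $S$ yields a homomorphism $G_\sigma\to G_\tau$, after redefining it on isolated vertices. So every nonempty set $\Sigma$ of indices gives a rigid family. Choose the list $\Lambda$, and then two renamings $\alpha,\beta$ generating its members (Lemma \ref{LemTwoGenerators}). We make these choices for each sort separately, so they do not depend on $\Sigma$.

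Consider the functor $N\mapsto(N,\alpha,\beta)$ from renaming sets with sorts in $\Sigma$ to $\U$. It preserves finite limits and small colimits, and it is fully faithful by Proposition \ref{PropAutomatic}. So its essential image $\Q_\Sigma$ is closed under finite limits and small colimits. If $\Sigma\subseteq\Sigma'$, then $\Q_\Sigma\subseteq\Q_{\Sigma'}$, since we can let renamings act through their restriction to the sorts in $\Sigma$.

The object $X_\tau=(V_\tau,\alpha,\beta)$ lies in $\Q_{\{\tau\}}$. It does not lie in $\Q_\Sigma$ when $\tau\notin\Sigma$. Otherwise, by full faithfulness for $\Sigma\cup\{\tau\}$, the renaming set $V_\tau$ would be isomorphic to one on which the renamings of $V_\tau$ act trivially.

Write $\U$ as a subtopos $i\colon\U\to\Q_0$ of a quotient of $\E$, and put
\[
\Q=\{A\in\Q_0\mid i^*A\in\Q_\Sigma\text{ for some set }\Sigma\}.
\]
Any set of objects of $\Q$ is sent by $i^*$ into a single $\Q_\Sigma$. Hence $\Q$ is closed under finite limits and small colimits in $\E$. If $\Q$ were a quotient, it would be generated under colimits by a set of objects (Proposition \ref{PropSize}). Then $i^*$ would send all of $\Q$ into one $\Q_\Sigma$. But for $\tau\notin\Sigma$ we have $i_*X_\tau\in\Q$ and $i^*i_*X_\tau\cong X_\tau\notin\Q_\Sigma$. So (3) fails.
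\end{proof}

\section{Conclusions and future works}\label{SecConclusion}

We have shown that only the subterminal objects limit the size of the subquotients of a topos, and that sheaves on $\R^3$ already yield every topos with a countable base. We have also located the logical boundary between the two extremes of Lawvere's problem at the G\"odel--Dummett law. Several questions are not settled here.

First, Theorem \ref{ThmDichotomy} is about all slices of a topos at once. When the law fails, it does not say whether the topos itself has a proper class of quotients. Is every presheaf topos with a proper class of quotients universal?

Second, Corollary \ref{CorU} describes the subquotients of $\U$ exactly, but Theorem \ref{ThmEmbedding} gives only a sufficient condition for being a quotient of $\U$. An intrinsic description of these quotients would be of interest.

Third, Theorem \ref{ThmSmall} gives smallness but not an explicit bijection like that of \cite{Hora}. The subobjects $\Omega_\Q\subseteq\Omega$ of Proposition \ref{PropImplication} are natural candidates for part of the data in such a bijection.

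Lastly, we do not know whether $\R^2$ can replace $\R^3$ in Theorem \ref{ThmMain}(2).

\appendix

\section{Two substitutions suffice}
Sierpi\'nski \cite{Sierpinski} proves that countably many endomaps of an infinite set always lie in a semigroup generated by two endomaps. Banach's proof \cite{Banach} carries over to the substitutions of subsection \ref{SubsecTerms}.

\begin{lemma}[Two generators]\label{LemTwoGenerators}
For any substitutions $\varphi_1,\varphi_2,\dots$ there are substitutions $\alpha,\beta$ such that $\varphi_n=\beta^2\alpha^n\beta\alpha$ for all $n\geq1$. The same holds with renamings in place of substitutions, and then $\alpha,\beta$ can be constructed on each $V_\sigma$ separately.
\end{lemma}
\begin{proof}
Fix a sort $\sigma$. Choose partitions $V_\sigma=\bigsqcup_{n\geq0}B_n$ and $B_0=\bigsqcup_{n\geq1}C_n$ with all parts of cardinality $|V_\sigma|$. Let $\alpha$ map each $B_n$ bijectively onto $B_{n+1}$. For $n\geq1$, let $\beta$ map $B_n$ bijectively onto $C_n$. The composite $h_n=\beta\alpha^n\beta\alpha$ is then already defined, and it is the bijection
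\[
V_\sigma\xrightarrow{\ \alpha\ }V_\sigma\setminus B_0\xrightarrow{\ \beta\ }B_0\xrightarrow{\ \alpha^n\ }B_n\xrightarrow{\ \beta\ }C_n .
\]
Complete the definition of $\beta$ on $B_0$ by $\beta(h_nv)=\varphi_n(v)$. Then $\beta h_n=\varphi_n$ on $V_\sigma$.
\end{proof}

\section{Two finite Heyting algebras}
The algebra $H_5$ is the four-element Boolean algebra with a new greatest element, and $H_6$ is $H_5$ with a new least element. The following fact is well known in the theory of intermediate logics.

\begin{lemma}[Minimal failures of the law]\label{LemHeyting}
An intermediate logic $\mathsf{L}$ that does not contain the G\"odel--Dummett law is valid in $H_5$ or in $H_6$.
\end{lemma}
\begin{proof}
Suppose that elements $a,b$ of a Heyting algebra satisfy
\begin{equation}\label{EqFork}
(a\imp b)=b,\qquad(b\imp a)=a,\qquad a\vee b\neq1 .
\end{equation}
Then $a$ and $b$ are incomparable. The set $F=\{a\wedge b,\ a,\ b,\ a\vee b,\ 1\}$ has five elements, and \eqref{EqFork} shows that it is closed under $\wedge$, $\vee$ and $\imp$. Let $H$ be the Lindenbaum algebra of $\mathsf{L}$.

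If $\mathsf{L}$ does not contain $\neg p\vee\neg\neg p$, then $a=\neg p$ and $b=\neg\neg p$ satisfy \eqref{EqFork} in $H$, and $a\wedge b=0$. So $F$ is a subalgebra isomorphic to $H_5$.

Otherwise, take $a=(p\imp q)$ and $b=(q\imp p)$, which satisfy \eqref{EqFork} in $H$. Divide $H$ by a prime filter not containing $a\vee b$. In the resulting algebra, \eqref{EqFork} still holds and $1$ is join-irreducible. Since $\neg x\vee\neg\neg x=1$, every nonzero $x$ satisfies $\neg x=0$. The incomparable elements $a,b$ are nonzero, so $a\wedge b\neq0$. Hence $F\cup\{0\}$ is a subalgebra isomorphic to $H_6$.

In both cases the conclusion follows, because validity passes to homomorphic images and subalgebras.
\end{proof}

\end{document}
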